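\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def \be{\begin{equation}}
\def \ee{\end{equation}}
\def \Re{\mathop{\rm Re}}

\begin{document}

\title{A vacuum Einstein dual to relativistic Bohmian mechanics for many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relativistic Bohmian mechanics for $n$ free bosons is shown to be a sector of vacuum general relativity in $25n+2$ dimensions, with a single time direction. A positive energy wave function defines a Lorentzian metric in closed form. This metric solves the full vacuum Einstein equations if and only if the Klein-Gordon equation holds. The Bohmian trajectories are null geodesics, and the curvature determines the quantum state. The duality is extended to Dirac fermions and, for analytic data, to electromagnetic fields and self-interactions. We also give a one particle state for which no stationary vacuum metric in four dimensions has the trajectories as timelike geodesics.
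\end{abstract}

\maketitle

\section{Introduction}

In the de Broglie-Bohm (dBB) theory, particles move along trajectories that are steered by the wave function \cite{Bohm,Nikolic}. In general relativity, particles move along trajectories that are steered by the metric. It is natural to ask whether the first theory is an instance of the second. This requires two things of one metric: Einstein's equations have to give the wave equation, and the geodesic equation has to give the trajectories.

Several approaches achieve a part of this. The quantum potential can be read as the scalar curvature of a Weyl geometry \cite{Weyl}, also in the presence of spin \cite{Spin}. The trajectories become geodesics of a conformally rescaled metric \cite{Shojai} or of a Finsler metric \cite{Tavernelli}, and photon trajectories have been described by a metric of Alcubierre type \cite{Foo}. In these works the wave equation is not the vacuum Einstein equation of the metric. For one particle, the Klein-Gordon equation has been related to null paths in five dimensions \cite{Wesson} and to Einstein's equations with matter and two times \cite{Koch08}.

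The closest earlier result is due to Koch \cite{Koch09,Koch10}, who obtained the equations for $n$ relativistic bosons from a scalar theory of a conformally flat metric. The theory of \cite{Koch09} has $4n$ dimensions, $n$ of them timelike, and needs a matter term whose coupling depends on $n$. Its metric degenerates at the nodes of the wave function, and we will see that the trajectories are in general not its geodesics. The relation to general relativity, fermions, and self-interactions were left as open questions in \cite{Koch09}.

Here both requirements are met, for every $n$, by a smooth Lorentzian metric without matter. To our knowledge this is the first dual of that kind.

We make use of several known ideas. Mechanical motion lifts to null geodesics of Brinkmann metrics \cite{Eisenhart}, and we take the Ricci tensor of these metrics from \cite{Frolov}. The flow of a vector field $X$ minimizes the Lagrangian $|\dot z-X|^2$ \cite{Mane}. The Bohmian current is the diagonal of a two point function \cite{DGTZ}. Ricci-flat metrics with several time directions have been used to encode the Navier-Stokes equations \cite{Dryuma}. The new step is a cyclic coupling of five copies of a Euclidean space, which cancels the nonlinear term of Einstein's equations exactly.

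Section \ref{sec_dBB} collects the dBB equations, and section \ref{sec_dual} defines the metric and proves the duality. Sections \ref{sec_int}, \ref{sec_ferm}, and \ref{sec_nr} treat interactions, fermions, and the Schr\"odinger equation. Section \ref{sec_disc} contains the obstruction in four dimensions and the limits of the result. A summary follows in section \ref{sec_sum}.

\section{Relativistic Bohmian mechanics for $n$ bosons}\label{sec_dBB}

We set $\hbar=c=1$. The coordinates $(t_j,\vec x_j)$ of $n$ particles of mass $M>0$ are collected in $x^L$, with $L=1,\dots,4n$. Capital indices are shifted by the metric $\eta$, which has signature $(+,-,-,-)$ for each particle, and $\Box=\partial^L\partial_L$.

By a positive energy wave function we mean
\be\label{eq_psi}
\psi(x)=\int e^{-ik_Lx^L}\,d\nu(k)\quad,
\ee
where $\nu\neq0$ is a complex measure on $\mathbb R^{4n}$ that has finite moments of all orders and is concentrated on the set where all $k_j^0>0$. This includes all $n$-particle states of the free scalar field with rapidly decreasing momentum amplitude, and all finite sums of positive energy plane waves. For bosons $\psi$ is symmetric. No mass shell condition is imposed on $\nu$, because that condition is to come from the geometry.

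The wave equation used in \cite{Nikolic,Koch09} is
\be\label{eq_KG}
(\Box+nM^2)\psi=0\quad.
\ee
Away from the nodes write $\psi=Pe^{iS}$, $p^L=-\partial^LS$, and $Q=\Box P/(2MP)$. The dBB equations are
\begin{eqnarray}
2MQ&=&p^Lp_L-nM^2\quad,\label{eq_B1}\\
0&=&\partial_L(P^2p^L)\quad,\label{eq_B2}\\
M\,dx^L/ds&=&p^L\quad,\label{eq_B3}\\
M\,d^2x^L/ds^2&=&\partial^LQ\quad.\label{eq_B4}
\end{eqnarray}
The first two together are equivalent to (\ref{eq_KG}). The last one follows by differentiating (\ref{eq_B3}) and using (\ref{eq_B1}). In a new parameter $u$ with $ds=MP^2du$, the guidance law (\ref{eq_B3}) becomes
\be\label{eq_J}
\frac{dx^L}{du}=J^L\equiv\Re(\bar\psi\,i\partial^L\psi)=P^2p^L\quad.
\ee
The current $J$ is smooth also at the nodes.

The metric of \cite{Koch09} is $\hat g=e^{2\chi}\eta$ with $\chi=\ln P/(2n-1)$. In it the trajectories have the acceleration
\be\label{eq_acc}
p^K\partial_Kp^L+2(p^K\partial_K\chi)\,p^L-(p^Kp_K)\,\partial^L\chi\quad.
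\ee
Take the standing wave $\psi=\prod_je^{-i\omega t_j}\cos(qx_j^1)$ with $\omega^2=M^2+q^2$ and $q\neq0$. All particles are at rest, and (\ref{eq_acc}) equals $-n\omega^2\partial^L\chi$. This vector is purely spatial and nonzero almost everywhere, so the trajectories are not geodesics of $\hat g$ in any parametrization. The geodesic property in \cite{Koch09} rests on additional conditions on $\hat\nabla p$, which do not follow from (\ref{eq_KG}).

\section{A $25n+2$ dimensional vacuum space-time}\label{sec_dual}

We first define a family of metrics. Let $w(z,z')\in\mathbb R^d$ be a smooth function of two points in a region $O$ of Euclidean $\mathbb R^d$. Take five points $z_r\in O$, where $r$ is counted modulo $5$, and put
\be\label{eq_W}
W_r=w(z_{r+1},z_{r+2})\,,\quad N=\frac14\sum_r|W_r-W_{r+2}|^2\,.
\ee
With two further coordinates $u$ and $v$, the metric is
\be\label{eq_G}
G=-2\,du\,dv+\sum_r|dz_r-W_r\,du|^2-N\,du^2\quad.
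\ee
For every $w$ it has signature $(-,+,\dots,+)$ and determinant $-1$.

The link to the dBB theory is made by two matching conditions. Each particle is given one more coordinate $\tau_j$, so that $z=(t_j,\tau_j,\vec x_j)$ and $d=5n$. All these directions are spacelike in (\ref{eq_G}), including the $t_j$. A function $\varphi(x)$ is lifted to a function of $z$ by continuation in time,
\be\label{eq_lift}
\varphi^\sharp(z)=e^{-M\sum_j(\tau_j+i\sqrt2\,t_j)}\,
\varphi(t_j-i\sqrt2\,\tau_j,\vec x_j)\,.
\ee
The function $w$ is the two point current. Its components along $x^L$ and $\tau_j$ are
\be\label{eq_match}
w^L(z,z')=\Re\left[\overline{\psi^\sharp(z')}\,(i\partial^L\psi)^\sharp(z)\right],
\quad w^{\tau_j}=0\,.
\ee

The lift of the plane wave $e^{-ik_Lx^L}$ is
\be\label{eq_eps}
\epsilon_k=\prod_je^{-i(k_j^0+\sqrt2M)t_j-(\sqrt2k_j^0+M)\tau_j+i\vec k_j\cdot\vec x_j}\,.
\ee
Hence $w$ is always smooth on the closed region $O=\{\tau_j\ge0\}$, with one sided derivatives at its boundary. If $\int e^{c|k|}d|\nu|<\infty$ for all $c$, we take $O=\mathbb R^{5n}$, and $G$ is smooth on all of $\mathbb R^{25n+2}$. This is the case for Gaussian packets and for states of bounded momentum.

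The main result consists of three statements, which hold for every $\psi$ of the form (\ref{eq_psi}).
\begin{itemize}
\item[(a)] $G$ solves $R_{AB}=0$ if and only if $\psi$ solves (\ref{eq_KG}).
\item[(b)] Let $\Sigma$ be the submanifold $z_1=\dots=z_5$, $\tau_j=0$, $v=0$, which has coordinates $(x^L,u)$. The causal curves in $\Sigma$ are exactly the Bohmian trajectories (\ref{eq_J}). They are complete null geodesics of $G$ with affine parameter $u$.
\item[(c)] The Riemann tensor of $G$ does not vanish identically, and its components determine $\psi$ up to a constant phase.
\end{itemize}

\subsection{The Einstein equations}

In this subsection $w$ is arbitrary. The indices $a,b,c$ run over all $5d$ coordinates of $z_1,\dots,z_5$, and repeated indices are summed. Consider a metric
\be\label{eq_Brink}
-2\,du\,dv+dz^adz^a+2\mathcal A_a\,dz^adu+\Phi\,du^2\,,
\ee
where $\mathcal A_a$ and $\Phi$ depend on the $z^a$ only, and let $F_{ab}=\partial_a\mathcal A_b-\partial_b\mathcal A_a$. No Christoffel symbol has a lower index $v$. Apart from those with an upper index $v$, the only nonzero ones are
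\be\label{eq_Gamma}
\Gamma^a_{ub}=-\tfrac12F_{ab}\quad,\qquad\Gamma^a_{uu}=-\tfrac12\partial_a\Phi\quad.
\ee
The only components of the Ricci tensor that can be nonzero are (\cite{Frolov}, section II\,C)
\be\label{eq_Ric0}
R_{au}=\tfrac12\partial_bF_{ab}\,,\quad
R_{uu}=-\tfrac12\nabla^2\Phi+\tfrac14F_{ab}F_{ab}\,,
\ee
where $\nabla^2=\partial_a\partial_a$.

With $W=(W_1,\dots,W_5)$, the metric (\ref{eq_G}) has the form (\ref{eq_Brink}) with $\mathcal A=-W$ and
\be\label{eq_Phi}
\Phi=|W|^2-N=\tfrac12|W|^2+\tfrac12\sum_rW_r\cdot W_{r+2}\,.
\ee
The cyclic arrangement (\ref{eq_W}) has three consequences.

First, $W_r$ does not depend on $z_r$. Therefore $\partial_aW_a=0$, and
\be\label{eq_Rau}
R_{au}=\tfrac12\nabla^2W_a\quad.
\ee

Second, if $W_r$ depends on $z_{r'}$, then $W_{r'}$ does not depend on $z_r$. Indeed, $r'-r$ and $r-r'$ cannot both lie in $\{1,2\}$ modulo $5$. Every term of $\partial_aW_b\,\partial_bW_a$ thus vanishes, and
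\be\label{eq_F2}
\tfrac14F_{ab}F_{ab}=\tfrac12\,\partial_aW_b\,\partial_aW_b\quad.
\ee

Third, $W_r$ and $W_{r+2}$ depend on disjoint pairs of points. The Laplacian of their product has no cross term, so that
\begin{eqnarray}
\nabla^2\Phi&=&\partial_aW_b\,\partial_aW_b+\tfrac12\sum_rC_r\cdot\nabla^2W_r\,,\label{eq_LapPhi}\\
C_r&\equiv&2W_r+W_{r+2}+W_{r-2}\,.\nonumber
\end{eqnarray}

The squared gradients in (\ref{eq_F2}) and (\ref{eq_LapPhi}) cancel in (\ref{eq_Ric0}), which leaves
\be\label{eq_Ruu}
R_{uu}=-\tfrac14\sum_rC_r\cdot\nabla^2W_r\quad.
\ee
Let $\Delta$ and $\Delta'$ be the Euclidean Laplacians in $z$ and $z'$. Equations (\ref{eq_Rau}) and (\ref{eq_Ruu}) show that
\be\label{eq_key}
R_{AB}=0\quad\Longleftrightarrow\quad(\Delta+\Delta')\,w=0\quad.
\ee

\subsection{The dual to the first and second dBB equation}

Now let $w$ be given by (\ref{eq_match}). Because of
\[
(\sqrt2k^0+M)^2-(k^0+\sqrt2M)^2=(k^0)^2-M^2\,,
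\]
the functions (\ref{eq_eps}) obey $\Delta\epsilon_k=(k^2-nM^2)\epsilon_k$, where $k^2=k^Lk_L$. Inserting (\ref{eq_psi}) gives
\be\label{eq_wF}
w^L=\Re\iint k^L\,\epsilon_k(z)\,\overline{\epsilon_{k'}(z')}\;d\nu(k)\,d\bar\nu(k')\,,
\ee
and $\Delta+\Delta'$ multiplies the integrand by
\be
m(k,k')=k^2+k'^2-2nM^2\quad.
\ee
If (\ref{eq_KG}) holds, then $\nu$ is concentrated on $k^2=nM^2$. Hence $m=0$ almost everywhere, and $G$ is Ricci-flat by (\ref{eq_key}).

Conversely, let $G$ be Ricci-flat. Take the component of $(\Delta+\Delta')w=0$ along $t_1$ and set $\tau=\tau'=0$. Writing out the real part, one obtains the Fourier transform of a sum of two finite measures. By (\ref{eq_eps}), the $t_1$ frequencies of the first measure are $k_1^0+\sqrt2M>0$, and those of the second have the opposite sign. The two measures live on disjoint sets, so each of them vanishes:
\be\label{eq_meas}
k_1^0\;m(k,k')\;\nu\otimes\bar\nu=0\quad.
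\ee
Since $k_1^0>0$, we have $m=0$ for $|\nu|\otimes|\nu|$ almost all $(k,k')$. By Fubini's theorem there is one $k'$ for which this holds for almost all $k$. Thus $k^2$ equals a constant $\mu$ almost everywhere, and $m=0$ then gives $2\mu=2nM^2$. This is (\ref{eq_KG}), which proves (a).

The vacuum equations for $G$ are therefore equivalent to the Hamilton-Jacobi equation (\ref{eq_B1}), including its quantum potential, together with the continuity equation (\ref{eq_B2}).

\subsection{The dual to the guidance law and the equation of motion}\label{sec_geo}

Let $w$ again be arbitrary. The shift $z_r\to z_{r+1}$ is an isometry of $G$. Its fixed point set $\mathcal D=\{z_1=\dots=z_5=z\}$ is therefore totally geodesic. On $\mathcal D$ all $W_r$ equal $w(z,z)$. Since $N$ is a sum of squares of functions that vanish there,
\be\label{eq_N0}
N=0\quad\mbox{and}\quad dN=0\quad\mbox{on }\mathcal D\,.
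\ee
The inverse of (\ref{eq_G}) is
\be
G^{-1}=\partial_a\partial_a-2(\partial_u+W_a\partial_a)\,\partial_v+N\,\partial_v\partial_v\,.
\ee
For the vector field $K=-\mbox{grad}\,v$ this gives
\be
K=\partial_u+W_a\partial_a-N\partial_v\,,\qquad G(K,K)=N\,.
\ee
Because $K$ is a gradient,
\be
K^B\nabla_BK_A=K^B\nabla_AK_B=\tfrac12\partial_AN\quad.
\ee
On $\mathcal D$ the field $K$ is tangent to $\mathcal D$. By (\ref{eq_N0}), its integral curves there are affinely parametrized null geodesics of $G$. They are the solutions of
\be\label{eq_flow}
\frac{dz}{du}=w(z,z)\,,\qquad v=\mbox{const}\,.
\ee

These curves are singled out by causality. The metric induced on $\mathcal D$ at constant $v$ is
\be
5\,|dz-w(z,z)\,du|^2\quad.
\ee
It is positive on every tangent vector that is not a multiple of $K$. A curve in $\mathcal D$ with constant $v$ is thus causal if and only if it solves (\ref{eq_flow}) up to parametrization.

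For the choice (\ref{eq_match}) the $\tau_j$ are constant along (\ref{eq_flow}). At $\tau=0$ the prefactor in (\ref{eq_lift}) is a phase, which drops out of $w(z,z)$, so that $w^L(z,z)=J^L(x)$. Hence (\ref{eq_flow}) on $\Sigma$ is the guidance law (\ref{eq_J}). Its solutions exist for all $u$, because $J$ is smooth and bounded. This proves (b). In the parameter $s$ the curves obey (\ref{eq_B3}), and when $G$ is Ricci-flat they obey (\ref{eq_B4}) as well, by (a).

The trajectories also have timelike lifts. Replacing $v$ by $v+cu$ along the curve preserves the geodesic equation, since no Christoffel symbol depends on $v$ or has a lower index $v$. For $c>0$ the tangent vector then has the norm $-2c<0$.

\subsection{The wave function as curvature}

Let $a$ label a coordinate of $z_r$, and let $b,c$ label coordinates of $z_{r+1}$. Then $F_{ab}=\partial_bW_a$, and (\ref{eq_Gamma}) gives
\be
R^a{}_{bcu}=\partial_c\Gamma^a_{ub}=-\tfrac12\,\partial_b\partial_cW_a\quad.
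\ee
Choose the direction $t_1$ for all three indices and set $\tau=\tau'=0$. By (\ref{eq_wF}) and the separation of frequencies that led to (\ref{eq_meas}), this component determines the measure
\be
k_1^0\,(k_1^0+\sqrt2M)^2\;\nu\otimes\bar\nu\quad.
\ee
The prefactor is positive. So the component is not identically zero, and it determines $\nu\otimes\bar\nu$, which fixes $\nu$ up to a constant phase. This proves (c).

Thus the matching conditions (\ref{eq_lift}, \ref{eq_match}) give a one to one correspondence between the solutions (\ref{eq_psi}) of the wave equation, taken up to a phase, and the vacuum metrics of the form (\ref{eq_G}, \ref{eq_match}). All four dBB equations (\ref{eq_B1}-\ref{eq_B4}) are accounted for.

\section{Interactions}\label{sec_int}

In this section all functions are real analytic on an open set $\Omega\subset\mathbb R^{4n}$. Positivity of the energy is not needed.

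\subsection{Interactions in the dBB theory}

Let $D_L=\partial_L+ieA_L$, where $A_L$ collects the electromagnetic potential at the $n$ positions. Let $V(x,|\psi|^2)$ be a real potential, which may describe forces between the particles or a self-interaction. The wave equation is $E=0$, with
\be\label{eq_E}
E=(D^LD_L+nM^2+V)\psi\equiv(\Box+nM^2)\psi+I\,.
\ee
This defines the interaction term $I$. The momentum is now $p^L=-(\partial^LS+eA^L)$, and $E=0$ is equivalent to (\ref{eq_B1}, \ref{eq_B2}) with $nM^2$ replaced by $nM^2+V$. The trajectories are the integral curves of
\be\label{eq_Jint}
J^L=\Re(\bar\psi\,\pi^L)=P^2p^L\,,\qquad\pi^L=iD^L\psi\,.
\ee

\subsection{Interactions in the vacuum space-time}

For analytic $\varphi$ the lift (\ref{eq_lift}) exists near $\tau=0$. For each particle the chain rule gives
\begin{eqnarray}
\partial_t\varphi^\sharp&=&(\partial_t\varphi-i\sqrt2M\varphi)^\sharp\quad,\nonumber\\
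\partial_\tau\varphi^\sharp&=&(-i\sqrt2\,\partial_t\varphi-M\varphi)^\sharp\quad,\label{eq_chain}
\end{eqnarray}
and therefore
\be\label{eq_inter}
\Delta\varphi^\sharp=-\left[(\Box+nM^2)\varphi\right]^\sharp\quad.
\ee

We add to $z$ a real coordinate $\sigma$ and a complex coordinate $y$. Then $d=5n+3$, and the space-time has $25n+17$ dimensions. The Laplacian in the original $5n$ coordinates is still called $\Delta$, and the full one is $\tilde\Delta$. For an analytic function $f$ of the original coordinates define
\be\label{eq_T}
Tf=\sum_{l\ge0}\frac{(-1)^l\sigma^{2l+2}}{(2l+2)!}\,\Delta^lf\quad.
\ee
If $|f|\le C$ on a complex polydisc of radius $\rho$, Cauchy's estimate gives $|\Delta^lf|\le C(5n)^l(2l)!/\rho^{2l}$ at its center. The series therefore converges locally uniformly in a complex neighborhood of $\sigma=0$, and everywhere if $f$ is entire. Differentiating term by term one finds
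\be\label{eq_Tprop}
\tilde\Delta\,Tf=f\,,\qquad Tf|_{\sigma=0}=0\,.
\ee
On a neighborhood $O$ of $\Omega$ put
\be\label{eq_hat}
\Psi=\psi^\sharp-TI^\sharp\,,\qquad\Pi^L=(1-T\Delta)(\pi^L)^\sharp\,.
\ee
By (\ref{eq_inter}) and (\ref{eq_Tprop}), $\tilde\Delta\Psi=-E^\sharp$ and $\tilde\Delta\Pi^L=0$. The matching condition becomes
\be\label{eq_matchI}
w^L=\Re\left[\overline{\Psi(z')}\,\Pi^L(z)\right],\quad w^y=y\,\Psi(z)\,,
\ee
with $w^{\tau_j}=w^\sigma=0$. The complex number $w^y$ stands for two real components.

If $E=0$, every component of $w$ is harmonic, and $G$ is Ricci-flat by (\ref{eq_key}). If $G$ is Ricci-flat, then $\tilde\Delta w^y=-yE^\sharp$ vanishes, so that $E=0$. The set $\tau=\sigma=y=0$ is invariant under (\ref{eq_flow}), and on it $w^L(z,z)$ is the current (\ref{eq_Jint}). By section \ref{sec_geo}, the interacting trajectories are null geodesics of $G$. The dual space-time is still empty, since the external field has become part of its metric.

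\section{Fermions}\label{sec_ferm}

Let $\psi$ be of the form (\ref{eq_psi}), antisymmetric, and with values in $(\mathbb C^4)^{\otimes n}$. The wave equations are the $n$ Dirac equations
\be\label{eq_Dirac}
E_j\equiv(i\gamma_j^m\partial_{jm}-M)\psi=0\,,\quad j=1,\dots,n\,.
\ee
The Bohm-Dirac trajectories for the foliation by equal times \cite{Dirac} are the solutions of
\be\label{eq_BD}
dx_j^m/du=\psi^\dagger\gamma_j^0\gamma_j^m\psi
\ee
that start at $t_1=\dots=t_n$.

Solving (\ref{eq_chain}) for its right hand sides gives
\[
M\varphi^\sharp=(i\sqrt2\partial_t+\partial_\tau)\varphi^\sharp,\quad
(\partial_t\varphi)^\sharp=(i\sqrt2\partial_\tau-\partial_t)\varphi^\sharp.
\]
Consequently $E_j^\sharp=\beta_j^\alpha\partial_{j\alpha}\psi^\sharp$, where $\alpha$ runs over the five coordinates of particle $j$ and
\be
\beta_j^t=-i(\gamma_j^0+\sqrt2),\;\;
\beta_j^\tau=-(\sqrt2\gamma_j^0+1),\;\;
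\vec\beta_j=i\vec\gamma_j\,.
\ee
A standard device of Clifford analysis turns this first order equation into a Laplace equation. With the linear function $b_j=\beta_j^tt_j+\beta_j^\tau\tau_j+\vec\beta_j\cdot\vec x_j$, the product rule gives
\be
\Delta(b_j\psi^\sharp)=2E_j^\sharp+b_j\,\Delta\psi^\sharp\quad.
\ee
Let $f_1,f_2,\dots$ be the finite list of all components of $\psi^\sharp,b_1\psi^\sharp,\dots,b_n\psi^\sharp$. If they are all harmonic, then all $E_j$ vanish. Conversely, (\ref{eq_Dirac}) implies (\ref{eq_KG}), hence $\Delta\psi^\sharp=0$, and then all $f_l$ are harmonic.

We add the complex coordinate $y$, which gives $25n+12$ dimensions, and choose $w^{\tau_j}=0$ and
\begin{eqnarray}
w_j^m&=&\Re\left[\psi^\sharp(z')^\dagger\,\gamma_j^0\gamma_j^m\,\psi^\sharp(z)\right]\,,\nonumber\\
w^y&=&\sum_{l\ge1}y^lf_l(z)\,.
\end{eqnarray}
The powers $y^l$ are harmonic and linearly independent. So $w^y$ is harmonic exactly when all $f_l$ are, and in that case the $w_j^m$ are harmonic too. By (\ref{eq_key}), $G$ is Ricci-flat if and only if all $n$ Dirac equations hold. On the invariant set $\tau=y=0$ the null geodesics (\ref{eq_flow}) are the solutions of (\ref{eq_BD}).

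\section{The non-relativistic theory}\label{sec_nr}

Bohm's original theory has one time $t$ and the configuration $\vec x\in\mathbb R^{3n}$. It can be treated directly, for analytic $\psi$ and $V$. In place of (\ref{eq_lift}) use a single coordinate $\tau$ and the lift
\be
\varphi^\sharp=e^{-M(\tau-it)/2}\,\varphi(t-i\tau,\vec x)\quad.
\ee
Since $(\partial_t+iM/2)^2+(i\partial_t+M/2)^2=2iM\partial_t$,
\be
\Delta\varphi^\sharp=\left[(2iM\partial_t+\vec\partial^{\,2})\varphi\right]^\sharp\quad.
\ee
Now take (\ref{eq_hat}, \ref{eq_matchI}) with $I=2MV\psi$ and $\pi=(\psi,-i\vec\partial\psi/M)$. Then
\be
\tilde\Delta\Psi=2M\left[\Big(i\partial_t+\frac{\vec\partial^{\,2}}{2M}-V\Big)\psi\right]^\sharp\,.
\ee
By the argument of section \ref{sec_int}, the vacuum equations in $15n+27$ dimensions are equivalent to the Schr\"odinger equation. The null geodesics (\ref{eq_flow}) with $\tau=\sigma=y=0$ obey $dt/du=P^2$ and $d\vec x/du=P^2\vec\partial S/M$, which is Bohm's law $M\,d\vec x/dt=\vec\partial S$.

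\section{Discussions}\label{sec_disc}

Four questions about the meaning of the duality remain.

\subsection{Locality}

``Where has the non-locality of the dBB theory gone?''

As in \cite{Koch09}, a single point of the dual space-time contains the positions of all particles. One light ray of $G$ describes all $n$ world lines. The local motion of this ray appears non-local once it is split into $n$ motions in Minkowski space, so there is no conflict with Bell's theorem.

\subsection{Four dimensions}

``Could a vacuum metric on ordinary space-time do the same?''

For timelike geodesics and a metric that shares the time translation symmetry of the state, this fails already for one particle. Take $q\neq0$, $\omega=\sqrt{M^2+q^2}$, and the stationary solution
\begin{eqnarray}
\psi&=&e^{-i\omega t}\left[\cos qx^3+i\,h(\vec x)\right]\,,\label{eq_state}\\
h&=&\cos qx^1+\cos qx^2-2\cos qx^3\,.\nonumber
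\end{eqnarray}
Near the $t$ axis its trajectories obey
\be\label{eq_lin}
\frac{d\vec x}{dt}=\frac{q^2}{\omega}(-x^1,-x^2,2x^3)+O(|\vec x|^3)\,.
\ee
Let $g$ be a Lorentzian metric near the axis that is invariant under translations in $t$ and has these trajectories as timelike geodesics. Call their unit tangent $U$, and let $\vartheta=g(U,\cdot)$. The geodesic equation says $d\vartheta(U,\cdot)=0$, so the Lie derivatives of $\vartheta$ and $d\vartheta$ along $U$ vanish.

On the axis $U=c\,\partial_t$ with a constant $c\neq0$. The field $Y=U-c\,\partial_t$ vanishes there, preserves $\vartheta$ and $d\vartheta$, and satisfies $\mathcal L_Yg=\mathcal L_Ug$. At a point of the axis, its linearization annihilates $\partial_t$. Because $\mathcal L_Y\vartheta=0$, the linearization takes values in the spacelike subspace $U^\perp$. By (\ref{eq_lin}), this subspace has a basis of eigenvectors $e_1,e_2,e_3$ with the eigenvalues
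\be
(\lambda_1,\lambda_2,\lambda_3)=\frac{cq^2}{\omega}(-1,-1,2)\quad.
\ee
At this point $\mathcal L_Yd\vartheta=0$ reads $(\lambda_l+\lambda_{l'})\,d\vartheta(e_l,e_{l'})=0$. No two eigenvalues add up to zero, so $d\vartheta=0$ on the axis. Further,
\[
(\mathcal L_Ug)(e_l,e_l)=2\lambda_l\,g(e_l,e_l)\neq0\,.
\]
Hence $\nabla U$ is a nonzero symmetric tensor on $U^\perp$. Its trace is constant along the axis, by stationarity. The Raychaudhuri identity for a geodesic field \cite{HE} then gives, on the axis,
\be
R_{mn}U^mU^n=-U(\nabla_mU^m)-\nabla_mU^n\nabla_nU^m<0\,.
\ee
So $g$ is not a vacuum metric, and it even violates the strong energy condition.

In contrast, the vacuum metric (\ref{eq_G}) of the state (\ref{eq_state}) is invariant under a common shift of its five coordinates $t$, and the trajectories lift to timelike geodesics of it. In this sense extra dimensions are necessary. We do not claim that $25n+2$ is the smallest possible number.

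\subsection{Gravity}

``How is the dual theory related to general relativity?''

It is general relativity in higher dimensions, restricted to a family of exact gravitational waves. The family is selected by an ansatz, as are the conformally flat metrics of \cite{Koch09}. For free bosons the same metric components $w^L$ carry both the wave equation and the motion. For fermions and for interactions, the proof that the vacuum equations imply the wave equation uses the auxiliary components $w^y$.

The duality is no evidence that quantum effects are caused by the gravity we observe. Indeed, the choice $w=(1-T\Delta)X(z)$ turns the flow of any analytic vector field $X$ into light rays of a Lorentzian vacuum.

\subsection{The matching conditions}

``Which constants and which choices enter the dual?''

The vacuum equations contain no coupling constant, so the $n$ dependent coupling of \cite{Koch09} has no counterpart. The only scale in (\ref{eq_lift}) is the Compton length $1/M$, which is the same for all $n$. A change in the normalization of $\psi$ multiplies (\ref{eq_match}) by a constant, which is absorbed by opposite rescalings of $u$ and $v$.

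The single time direction has a price. The lift (\ref{eq_lift}) refers to a rest frame, so the construction is not covariant under boosts, although the trajectories (\ref{eq_J}) that it yields are. For states without exponential decay in momentum, the metric may exist only for $\tau_j\ge0$, and the trajectories then run in the boundary. With interactions the metric depends on the gauge, requires analytic data, and exists in general only on the neighborhood where (\ref{eq_lift}) and (\ref{eq_T}) converge.

\section{Summary}\label{sec_sum}

For every positive energy wave function (\ref{eq_psi}) of $n$ bosons we constructed the Lorentzian metric (\ref{eq_G}, \ref{eq_match}). Its vacuum Einstein equations are equivalent to the Klein-Gordon equation, the Bohmian trajectories are a distinguished family of its light rays, and its curvature determines the state. Variants of the construction cover $n$ Dirac particles and, for analytic data, electromagnetic fields, self-interactions, and the Schr\"odinger equation. A stationary vacuum dual with timelike trajectories does not in general exist in four dimensions. The smallest possible dimension, and a dual for theories with particle creation, remain open.

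\begin{thebibliography}{99}

\bibitem{Bohm}
D.~Bohm, Phys.\ Rev.\ {\bf 85}, 166 and 180 (1952).

\bibitem{Nikolic}
H.~Nikoli\'c, Found.\ Phys.\ Lett.\ {\bf 17}, 363 (2004); {\bf 18}, 549 (2005).

\bibitem{Weyl}
E.~Santamato, J.\ Math.\ Phys.\ {\bf 25}, 2477 (1984);
M.~Novello, J.~M.~Salim and F.~T.~Falciano, arXiv:0901.3741.

\bibitem{Spin}
E.~Santamato and F.~De Martini, arXiv:1107.3168;
F.~De Martini and E.~Santamato, arXiv:1406.2970.

\bibitem{Shojai}
F.~Shojai and A.~Shojai, arXiv:gr-qc/0404102.

\bibitem{Tavernelli}
I.~Tavernelli, arXiv:1510.06330.

\bibitem{Foo}
J.~Foo, E.~Asmodelle, A.~P.~Lund and T.~C.~Ralph, arXiv:2108.05169.

\bibitem{Wesson}
P.~S.~Wesson, arXiv:1102.0801.

\bibitem{Koch08}
B.~Koch, arXiv:0801.4635.

\bibitem{Koch09}
B.~Koch, arXiv:0901.4106.

\bibitem{Koch10}
B.~Koch, arXiv:1004.2879; arXiv:1004.3240.

\bibitem{Eisenhart}
H.~W.~Brinkmann, Math.\ Ann.\ {\bf 94}, 119 (1925);
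L.~P.~Eisenhart, Ann.\ Math.\ {\bf 30}, 591 (1928);
C.~Duval, G.~W.~Gibbons and P.~Horv\'athy, Phys.\ Rev.\ D {\bf 43}, 3907 (1991).

\bibitem{Frolov}
V.~P.~Frolov, W.~Israel and A.~Zelnikov, Phys.\ Rev.\ D {\bf 72}, 084031 (2005) [arXiv:hep-th/0506001].

\bibitem{Mane}
R.~Ma\~n\'e, Nonlinearity {\bf 5}, 623 (1992).

\bibitem{DGTZ}
D.~D\"urr, S.~Goldstein, R.~Tumulka and N.~Zangh\`i, Found.\ Phys.\ {\bf 35}, 449 (2005).

\bibitem{Dryuma}
V.~S.~Dryuma, arXiv:2609.13314.

\bibitem{Dirac}
D.~Bohm and B.~J.~Hiley, {\it The Undivided Universe} (Routledge, 1993);
D.~D\"urr, S.~Goldstein, K.~M\"unch-Berndl and N.~Zangh\`i, Phys.\ Rev.\ A {\bf 60}, 2729 (1999).

\bibitem{HE}
S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), chapter 4.

\end{thebibliography}

\end{document}
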